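# Optimal use of a library of black-box learners in semiparametric estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the partial linear model when the nuisance functions are learned from a library of black-box classes with unknown approximation and stochastic errors. We construct one estimator that uses none of these errors and attains the structure-agnostic minimax rate for every error profile. When complexity is measured by the critical radius, this is the rate of the best pair of learners. For VC-type classes the minimax rate can be polynomially faster, and equals a truncated area under the approximation curve of the library. Matching lower bounds are proved in both cases. For neural networks, the estimator is root-$n$ consistent as soon as one nuisance has dimension-adjusted smoothness above $1/2$, and no under-smoothing has to be chosen. A sequential version attains the best-pair rate for general linear functionals of a regression, and both minimax rates for the average treatment effect.

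## 1 Introduction

Black-box learners usually come in families, such as networks of different widths, and the analyst rarely knows how well any member approximates the truth. *How accurately can a semiparametric target be estimated from such a family, and can that accuracy be reached without knowing the errors of its members?* Double machine learning (DML; Chernozhukov et al., 2018) needs no such knowledge, but its product rate is suboptimal (Gu et al., 2026). The TAME estimator of Gu (2026) is optimal for one learner and for one learner per nuisance (Hu and Simchi-Levi, 2026), but it is tuned with the errors. This paper answers both questions.

### 1.1 A canonical example and our new message

We observe i.i.d. copies of $(X,T,Y)$ with
$$
Y=\beta_0T+\mu_0(X)+\varepsilon,\quad \mathbb E[\varepsilon\mid X,T]=0,\qquad T=\pi_0(X)+u,\quad \mathbb E[u\mid X]=0, \tag{1.1}
$$
and the target is $\theta_0=\beta_0$. A learner is a class of functions. It has a stochastic error $s$, and $L_2$ approximation errors $a_\mu,a_\pi$ for the two nuisances. The main theorem of Gu (2026) gives the rate $n^{-1/2}+a_\mu a_\pi+s^2$ for one learner. With one learner per nuisance, the remainder becomes
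$$
a_\mu a_\pi+\min\{a_\mu s_\pi+s_\mu^2,\ a_\pi s_\mu+s_\pi^2\}, \tag{1.2}
$$
which Hu and Simchi-Levi (2026) proved to be sharp. The estimators behind these rates use the error budgets to choose between two branches and to set a penalty. Hu and Simchi-Levi list adaptation over a library, and sharp rates for other functionals, as open problems.

Now let $\mathcal G_1,\dots,\mathcal G_K$ be a library with budgets $(s_k,a_{\mu,k},a_{\pi,k})$. For $h\in\{\mu,\pi\}$, define the best regression error and the approximation curve by
$$
\delta_h=\min_k\,(a_{h,k}\vee s_k),\qquad a_h(s)=\min\{a_{h,k}:s_k\le s\},
$$
with $\min\emptyset=\infty$. Our two remainders are the *pair rate* and the *area rate*:
$$
\mathsf P=\min_k\min\{a_{\mu,k}\delta_\pi+s_k^2,\ a_{\pi,k}\delta_\mu+s_k^2\}, \tag{1.3}
$$
$$
\mathsf I=\min\Big\{\int_0^{\delta_\pi}\big(\delta_\mu\wedge a_\mu(s)\big)\,ds,\ \int_0^{\delta_\mu}\big(\delta_\pi\wedge a_\pi(s)\big)\,ds\Big\}. \tag{1.4}
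$$
Up to constants, $\mathsf P$ is the minimum of (1.2) over all pairs of learners. The DML remainder $\delta_\mu\delta_\pi$ is the area of a rectangle, and $\mathsf I$ is the part of that rectangle below the approximation curve.

Always $\mathsf I\le\mathsf P$, and the gap can be polynomial. Suppose $\delta_\pi\asymp1$, and take two learners with $s_1=a_{\mu,1}=n^{-0.3}$, $s_2=n^{-0.2}$ and $a_{\mu,2}=0$. Then $\mathsf P\asymp n^{-0.4}$, while $\mathsf I\asymp n^{-0.5}$.

### 1.2 New contributions

**The minimax rate of a library, attained adaptively.** Section 2 constructs an estimator whose only inputs are the data, the classes and a boundedness constant.

- Under the complexity condition of Gu (2026), its error is $O(n^{-1/2}+\mathsf P)$.
- If the classes also satisfy a uniform entropy bound, its error is $O(n^{-1/2}+\mathsf I)$.
- Each rate is minimax under its condition, for every budget profile, even among estimators that know the budgets.

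**Faster rates for neural networks.** Section 3 improves the exponent of two-learner TAME whenever the nuisances differ in smoothness. The smoothness need not be known.

**Extensions beyond the partial linear model.** Section 4 attains $\mathsf P$ for general linear functionals, whichever nuisance is easier. For the average treatment effect (ATE) it gives both rates with matching lower bounds.

### 1.3 Related works

| Reference | Learners | Remainder | Tuned with budgets |
|---|---|---|---|
| Chernozhukov et al. (2018) | any | $\delta_\mu\delta_\pi$ | no |
| Gu (2026) | one | $a_\mu a_\pi+s^2$ | yes |
| Gu (2026); Hu and Simchi-Levi (2026) | one per nuisance | (1.2) | yes |
| This paper | library | $\mathsf P$ | no |
| This paper | library with entropy bounds | $\mathsf I$ | no |

Editing pilot estimates on the inference sample under adversarial moment constraints is due to Gu (2026), building on Gu et al. (2026) and the balancing literature (Hirshberg and Wager, 2021). The cross-sample constraints are also from Gu (2026), with antecedents in Bradic et al. (2022) and Wang and Shah (2024). We edit both nuisances against a common set of constraints, compute the tolerances from the data, and chain across the library.

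For approximately sparse linear models, Bradic et al. (2025) showed that root-$n$ estimation is possible exactly when one sparsity exponent exceeds $1/2$. The area rate gives the same threshold without linear structure. Particular libraries, such as ordered linear sieves, allow still faster rates (Robins et al., 2008).

Our lower bounds use mixtures over orthogonal code functions, as do Gu et al. (2026) and Hu and Simchi-Levi (2026). The area bound needs many scales at once. Section 4 uses empirical critical radii (Bartlett et al., 2005) and the reverse-martingale device of Aden-Ali et al. (2023).

**Notations.** The symbol $\lesssim$ hides constants depending only on the constant $\mathsf c$ below. We write $\|f\|_2$ for the population $L_2$ norm, $[\![W]\!]_q=(\mathbb E|W|^q)^{1/q}$, and $s_0=\sqrt{\log n/n}$. The empirical mean, inner product and norm on $m$ observations are $\mathbb P_m$, $\langle\cdot,\cdot\rangle_m$ and $\|\cdot\|_m$. The $\xi_i$ are independent Rademacher signs, and $\partial\mathcal G=\mathcal G-\mathcal G$. As usual, suprema are assumed measurable and empirical risk minimizers are assumed to exist.

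## 2 Optimal use of a library in the partial linear model

### 2.1 Setup

**Condition 2.1 (Model).** For a constant $\mathsf c\ge3$, the quantities $|\beta_0|$, $\|\mu_0\|_\infty$, $\|\pi_0\|_\infty$, $|\varepsilon|$, $|u|$ are at most $\mathsf c$, and $\mathbb E u^2\ge1/\mathsf c$.

**Condition 2.2 (Library).** We have $K\le n$, and all members of all classes are bounded by $\mathsf c$. For each $k$ there are $s_k\in[s_0,1]$ and $a_{\mu,k},a_{\pi,k}\in[0,2\mathsf c]$ such that $\inf_{g\in\mathcal G_k}\|g-h_0\|_2\le a_{h,k}$ for $h\in\{\mu,\pi\}$, and
$$
\mathbb E\sup_{f\in\partial\mathcal G_k,\ \|f\|_2\le\delta}|\mathbb P_n\,\xi f|\le \mathsf c\,s_k\delta\qquad\text{for all }\delta\ge s_k. \tag{2.1}
$$

For $K=1$ these are the conditions of Gu (2026). The budget $2\mathsf c$ is vacuous, so a class may be intended for one nuisance only. The next condition is used only for the area rate.

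**Condition 2.3 (Entropy).** On any $4n$ points, each $\mathcal G_k$ has a $1/n$-cover in the maximum norm with at most $\exp(ns_k^2)$ elements.

It holds for finite classes with $ns_k^2\ge\log|\mathcal G_k|$. It also holds for classes of pseudo-dimension $D$ with $ns_k^2\ge CD\log n$ (Anthony and Bartlett, 1999, Theorem 12.2).

### 2.2 The doubly projected estimator

Split $4n$ observations into folds $\mathcal D_1,\dots,\mathcal D_4$ of size $n$. The first two have indices $1,\dots,n$ and $n+1,\dots,2n$. We identify a function with its vector of values on $\mathcal D_1$.

**(S0) Pilots.** On $\mathcal D_3$, for each $k$, fit $Y$ by least squares over $\{\beta T+g:|\beta|\le\mathsf c,\ g\in\mathcal G_k\}$, and fit $T$ over $\mathcal G_k$. For each of the two regressions, keep the fit with the smallest squared error on $\mathcal D_4$. Call the results $(\tilde\beta,\tilde\mu)$ and $\tilde\pi$, and put $\mathcal G_0=\{0,\tilde\mu,\tilde\pi\}$.

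**(S1) Tolerances.** For $0\le k,l\le K$ and $\rho\in\Lambda=\{2^j/n:0\le j\le\lceil\log_2(2\mathsf cn)\rceil\}$, let
$$
\mathcal F_{kl}(\rho)=\{f\in\mathcal G_k-\mathcal G_l:\|f\|_{2n}\le\rho\},\qquad 
\hat R_{kl}(\rho)=\mathbb E_\xi\sup_{f\in\mathcal F_{kl}(\rho)}\Big|\frac1n\sum_{i=1}^{2n}\xi_if(X_i)\Big|.
$$
Define
$$
\tau(f)=144\,\mathsf c^2\min\{\hat R_{kl}(\rho)+\rho s_0:\ f\in\mathcal F_{kl}(\rho)\}, \tag{2.2}
$$
which is infinite if $f$ lies in none of these sets.

**(S2) Projections.** For a response $V$, let
$$
\mathcal C(V)=\Big\{v\in\mathbb R^n:\ \Big|\frac1n\sum_{i=n+1}^{2n}V_if(X_i)-\langle v,f\rangle_n\Big|\le2\tau(f)\ \text{ for all }f\Big\}.
$$
Let $\hat m$ be the Euclidean projection of $\tilde\mu$ onto $\mathcal C(Y-\tilde\beta T)$, and $\hat p$ that of $\tilde\pi$ onto $\mathcal C(T)$. If a set is empty, keep the pilot.

**(S3) Estimate.** With $\hat D=\langle T-\tilde\pi,T-\hat p\rangle_n$, let $\hat\theta$ be
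$$
\tilde\beta+\frac{\langle Y-\tilde\beta T-\hat m,\ T-\hat p\rangle_n}{\hat D\vee(2\mathsf c)^{-1}}
$$
clipped to $[-2\mathsf c,2\mathsf c]$.

### 2.3 Rationale

The true regressions will satisfy the constraints in (S2) with tolerance $\tau$, so the factor $2$ leaves slack. The following lemma uses that slack.

**Lemma 2.4.** Let $B$ be a symmetric subset of a Euclidean space, with $0\in B$. For $j=1,2$, let $\mathcal C_j$ be closed and convex with $v_j+B\subseteq\mathcal C_j\subseteq v_j+3B$, and let $\hat v_j$ be the projection of $\tilde v_j$ onto $\mathcal C_j$. Then
$$
\|\hat v_j-v_j\|\le\|\tilde v_j-v_j\|,\qquad \langle\tilde v_j-v_j,\hat v_j-v_j\rangle\ge0,\qquad |\langle\tilde v_1-\hat v_1,\hat v_2-v_2\rangle|\le\tfrac34\|\tilde v_1-v_1\|^2 .
$$
The last bound also holds with the indices exchanged.

*Proof.* For $b\in B$, the points $v_j\pm b$ lie in $\mathcal C_j$. Hence $\langle\tilde v_j-\hat v_j,v_j\pm b-\hat v_j\rangle\le0$, and
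$$
|\langle\tilde v_j-\hat v_j,b\rangle|\le\langle\tilde v_j-\hat v_j,\hat v_j-v_j\rangle\le\tfrac14\|\tilde v_j-v_j\|^2 .
$$
Taking $b=0$ gives $\langle\tilde v_j-v_j,\hat v_j-v_j\rangle\ge\|\hat v_j-v_j\|^2$, and with it the first two claims. Taking $j=1$ and $b=(\hat v_2-v_2)/3$ gives the third. ∎

Suppose for illustration that $\tilde\beta=\beta_0$. The bias is then essentially $\langle\hat m-\mu_0,\hat p-\pi_0\rangle_n$. By the lemma, we may replace $\hat m$ by $\tilde\mu$ at cost $\delta_\mu^2$, or replace $\hat p$ by $\tilde\pi$ at cost $\delta_\pi^2$. The choice between the two branches of TAME is therefore made in the proof, and the estimator never has to make it.

After the first replacement, write $\mu_0-\tilde\mu$ as a telescoping sum of approximants from larger and larger classes. Under Condition 2.3, a link at complexity $s$ costs about $s\,a_\mu(s)$, because $\hat p$ is calibrated against it. We stop at $s=\delta_\pi$ and bound the rest by Cauchy–Schwarz. The sum of these costs is the area in (1.4).

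### 2.4 Upper bound and asymptotic normality

Let $\hat\varphi=\langle\varepsilon,u\rangle_n/\mathbb Eu^2$.

**Theorem 2.5.** Under Conditions 2.1 and 2.2,
$$
[\![\hat\theta-\theta_0-\hat\varphi]\!]_2\lesssim\mathsf P+\frac{\delta_\mu\vee\delta_\pi}{\sqrt n}.
$$
If Condition 2.3 also holds, the same estimator satisfies this bound with $\mathsf I$ in place of $\mathsf P$.

Write $\mathsf R$ for the applicable rate, $\mathsf P$ or $\mathsf I$.

**Corollary 2.6.** We have $[\![\hat\theta-\theta_0]\!]_2\lesssim n^{-1/2}+\mathsf R$. If $\mathsf R=o(n^{-1/2})$ and $\delta_\mu\vee\delta_\pi\to0$, then $\hat\theta-\theta_0=\hat\varphi+o_P(n^{-1/2})$.

For $K=1$ we have $\mathsf P\asymp a_\mu a_\pi+s^2$. This gives the rate of Gu (2026) with no knowledge of $a_\mu$, $a_\pi$, $s$, or the ordering of $a_\mu$ and $a_\pi$. Averaging over the four cyclic rotations of the folds gives the same expansion with $\hat\varphi$ computed on all $4n$ observations. Splitting thus costs no asymptotic efficiency.

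### 2.5 Matching lower bounds

**Theorem 2.7.** Let $n\ge n_0(\mathsf c)$, and fix any budgets $(s_k,a_{\mu,k},a_{\pi,k})_{k\le K}$ in the ranges of Condition 2.2. Let $X$ be uniform on $[0,1]$. There is a library satisfying (2.1) such that
$$
\inf_{\check\theta}\ \sup_{\mathbb P}\ \mathbb E|\check\theta-\theta_0|\gtrsim n^{-1/2}+\mathsf P .
$$
The supremum is over laws satisfying Conditions 2.1 and 2.2, and the infimum is over all estimators based on at most $6n$ observations. There is also a library of finite classes satisfying (2.1) and Condition 2.3 for which the bound holds with $\mathsf I$ in place of $\mathsf P$.

Thus adaptation costs only a constant factor. The first statement also shows that the gain from $\mathsf P$ to $\mathsf I$ cannot be obtained from critical radii alone.

## 3 Application to neural network learners

Let $X$ be bounded, and let $\mu_0,\pi_0$ be hierarchical composition models as in Gu (2026, Section 3.4). Each is a fixed finite composition of Hölder functions. Its index, $\gamma_\mu$ or $\gamma_\pi$, is the smallest ratio of smoothness to number of arguments among its components. Constants in this section may depend on these structures.

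Consider ReLU networks of depth $L$ and width $N$, truncated at $\mathsf c$. Put $S=(NL)^2$, and assume $S\le n$ and $L\wedge N\ge C\log n$. We use the following known bounds.

- The approximation error is at most $\mathrm{polylog}(n)\,S^{-\gamma_h}$, and (2.1) holds with $s=\mathrm{polylog}(n)\sqrt{S/n}$ (Fan et al., 2024; Gu, 2026, Section 3.4).
- The pseudo-dimension is at most $\mathrm{polylog}(n)\,S$ (Bartlett et al., 2019). So Condition 2.3 holds with $s$ of the same form.

Take $L=\lceil\log^2n\rceil$ and widths $N=2^kL$, keeping the classes with $s_k\le1$. This library does not depend on the indices. Write $\gamma_+=\gamma_\mu\vee\gamma_\pi$ and $\gamma_-=\gamma_\mu\wedge\gamma_\pi$.

**Corollary 3.1.** Under Condition 2.1,
$$
[\![\hat\theta-\theta_0]\!]_2\lesssim n^{-1/2}+\mathrm{polylog}(n)\,n^{-\alpha^\star},\qquad 
\alpha^\star=\min\Big\{\frac{\gamma_++\gamma_-}{1+2\gamma_-},\ \frac{2\gamma_+}{1+2\gamma_+}\Big\}.
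$$

*Proof.* Suppose $\gamma_\mu\ge\gamma_\pi$; the other case is symmetric. Up to polylogarithmic factors, $a_h(s)\le(ns^2)^{-\gamma_h}$ for $s\ge s_1$, and $\delta_h\le\bar\delta_h:=n^{-\gamma_h/(1+2\gamma_h)}$. Up to such factors,
$$
\mathsf I\le\bar\delta_\mu^2+n^{-\gamma_\mu}\int_{\bar\delta_\mu}^{\bar\delta_\pi}s^{-2\gamma_\mu}\,ds\lesssim\bar\delta_\mu^2+n^{-\gamma_\mu}\bar\delta_\pi^{\,1-2\gamma_\mu}.
$$
These are the two terms defining $\alpha^\star$. ∎

With both indices known, two-learner TAME has exponent
$$
\alpha_{\rm TAME}=1-\frac{1+\gamma_-}{(1+2\gamma_-)(1+\gamma_+)} .
$$
The two terms in $\alpha^\star$ exceed it by
$$
\frac{\gamma_+(\gamma_+-\gamma_-)}{(1+2\gamma_-)(1+\gamma_+)}\qquad\text{and}\qquad\frac{\gamma_+-\gamma_-}{(1+2\gamma_-)(1+\gamma_+)(1+2\gamma_+)},
$$
respectively. So $\alpha^\star>\alpha_{\rm TAME}$ whenever $\gamma_\mu\ne\gamma_\pi$. We obtain asymptotic normality when $\gamma_+>1/2$, whereas $\alpha_{\rm TAME}>1/2$ requires $\gamma_+(1+2\gamma_-)>1$. For indices $(0.6,0.1)$, the DML and TAME exponents are about $0.36$ and $0.43$, while $\hat\theta$ is root-$n$ consistent.

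## 4 Extensions beyond the partial linear model

### 4.1 General linear functionals

Let $Y=\mu_0(Z)+\varepsilon$ with $\mathbb E[\varepsilon\mid Z]=0$. The target is $\theta_0=\mathbb E\,\psi(\mu_0,Z)$, where $\psi$ is known, linear in its first argument, and defined on all bounded measurable functions. We abbreviate $\psi(f)=\psi(f,\cdot)$. The Riesz representer $r_0$ satisfies $\mathbb E\psi(f)=\mathbb E[r_0f]$. It replaces $\pi_0$ in all budgets and rates.

**Condition 4.1.** The quantities $|\varepsilon|$, $\|\mu_0\|_\infty$, $\|r_0\|_\infty$ are at most $\mathsf c$, and $\|\psi(f)\|_q\le\mathsf c\|f\|_q$ for $q\in\{2,\infty\}$. The library satisfies Condition 2.2 for $(\mu_0,r_0)$. Moreover, (2.1) also holds with $|\mathbb P_n\xi\psi(f)|$ inside the supremum.

Gu (2026) treats general functionals in the branch where $\mu_0$ is easier. The other branch must edit $\tilde\mu$, and $\psi$ cannot be applied to a vector of edited values. We turn the edit into a function by adding the query point to the sample.

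Use two pilot folds of size $n$, a moment sample $(Z_i',Y_i')_{i\le2n}$ and an inference sample $(Z_i,Y_i)_{i\le2n}$. Obtain $\tilde\mu$ and $\tilde r$ as in (S0), using the losses $(Y-g)^2$ and $g^2-2\psi(g)$.

Let $\mathcal S_k=\{\alpha f:f\in\partial\mathcal G_k,\ 0\le\alpha\le1\}$. On the first pilot fold, compute
$$
\hat\omega_k(\rho)=\mathbb E_\xi\sup_{f\in\mathcal S_k,\ \|f\|_n\le\rho}\big\{|\mathbb P_n\xi f|+|\mathbb P_n\xi\psi(f)|\big\},\qquad 
\hat s_k=\inf\{\rho\ge s_0:\hat\omega_k(\rho)\le\rho^2\}.
$$
Given $n<t\le2n$ points $z_1,\dots,z_t$, put
$$
\tau_t(f)=\kappa\min\big\{\hat s_k(\|f\|_t+\hat s_k):\ f\in\mathcal G_k-\{\tilde\mu,\tilde r\},\ 1\le k\le K\big\}, \tag{4.1}
$$
where $\kappa$ is a large constant depending only on $\mathsf c$. Let $\mathbb P_t'$ average over the first $t$ moment observations, and define
$$
\mathcal C_\mu=\{v\in[-2\mathsf c,2\mathsf c]^t:|\mathbb P_t'[Yf]-\langle v,f\rangle_t|\le2\tau_t(f)\ \text{ for all }f\}.
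$$
Define $\mathcal C_r$ in the same way, with $\mathbb P'_t\psi(f)$ in place of $\mathbb P'_t[Yf]$.

For the points $(Z_1,\dots,Z_{t-1},z)$, project $\tilde\mu$ onto $\mathcal C_\mu$ and $\tilde r$ onto $\mathcal C_r$, keeping the pilot if the set is empty. Call the last coordinates $\hat\mu_t(z)$ and $\hat r_t(z)$. The estimator is
$$
\hat\theta_{\rm LF}=\frac1n\sum_{t=n+1}^{2n}\big\{\psi(\hat\mu_t,Z_t)+\hat r_t(Z_t)\,(Y_t-\hat\mu_t(Z_t))\big\}.
$$

**Theorem 4.2.** Let $\hat\varphi_{\rm LF}=\frac1n\sum_{t=n+1}^{2n}\{\psi(\mu_0,Z_t)-\theta_0+r_0(Z_t)\varepsilon_t\}$. Under Condition 4.1,
$$
[\![\hat\theta_{\rm LF}-\theta_0-\hat\varphi_{\rm LF}]\!]_2\lesssim\mathsf P+(\delta_\mu\vee\delta_r)/\sqrt n .
$$

### 4.2 ATE estimation

Let $Z=(X,T)$ with $T\in\{0,1\}$, and let $\psi(f,z)=f(x,1)-f(x,0)$. Then $r_0(x,w)=(2w-1)/\mathbb P(T=w\mid X=x)$, so the bound on $r_0$ is the overlap condition.

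Put $\mathcal G_0=\{0,\tilde\mu,\tilde r\}$. For $w\in\{0,1\}$, form the tolerance (2.2) from the sections $\{g(\cdot,w):g\in\mathcal G_k\}$, with $t$ in place of $n$. It uses the covariates of $z_1,\dots,z_t$ and $Z_1',\dots,Z_t'$. Call it $\tau^w$, and replace (4.1) by
$$
\tau_t(f)=\tau^0(f(\cdot,0))+\tau^1(f(\cdot,1)). \tag{4.2}
$$

**Theorem 4.3.** For the ATE, suppose that Condition 4.1 holds and that the sections satisfy Condition 2.3. With the tolerance (4.2), Theorem 4.2 holds with $\mathsf I$ in place of $\mathsf P$. Moreover, both lower bounds of Theorem 2.7 hold for the ATE under the corresponding conditions.

**Remark 4.4 (Scope).** We prove the area rate only for the partial linear model and the ATE. Section 4.1 does not cover functionals defined only on a proper subspace of $L_2$. Our lower bounds are worst-case over libraries with given budgets, and do not concern hierarchical composition models specifically. Like TAME, the estimators require optimization over the classes, and we make no claim of computational efficiency.

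## 5 Proofs

We assume $n\ge n_0(\mathsf c)$, since otherwise the upper bounds are trivial.

### 5.1 Empirical process bounds

Besides symmetrization, contraction and maximal inequalities for finite classes, we use three results from Boucheron et al. (2013, Theorems 12.5, 6.10 and 6.12). In (C1) and (C3), the functions $h$ are bounded by $b$.

- **(C1)** If $\|h\|_2\le\sigma$ for all $h$, then with probability at least $1-e^{-x}$,
$$\sup_h|(\mathbb P_m-\mathbb P)h|\lesssim\mathbb E\sup_h|\mathbb P_m\xi h|+\sigma\sqrt{x/m}+bx/m.$$
- **(C2)** A convex $L$-Lipschitz function of independent variables in $[-M,M]$ exceeds its mean by $2ML\sqrt{2x}$ with probability at most $e^{-x}$.
- **(C3)** The self-bounding variable $W=\mathbb E_\xi\sup_h|\mathbb P_n\xi h|$ satisfies $\mathbb P(W\le\mathbb EW/2)\le\exp(-n\mathbb EW/(8b))$.

Let $\mathcal F$ be uniformly bounded and $s\ge s_0$. Call $\{h_f:f\in\mathcal F\}$ an *$s$-family* if $\|h_f\|_\infty\lesssim1$, $\|h_f\|_2\lesssim\|f\|_2$, and
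$$
\mathbb E\sup_{\|f\|_2\le\delta}|\mathbb P_n\xi h_f|\lesssim s\delta\qquad\text{for all }\delta\ge s .
$$
By contraction, this property is preserved by Lipschitz maps vanishing at zero, which may depend on the observation. At most $n$ functions satisfying the first two bounds form an $s_0$-family.

If $\partial\mathcal G$ is an $s$-family, then so is $\mathcal G-h$ for any fixed bounded $h$. Indeed, fix $g_0\in\mathcal G$ within $\delta$ of $h$, and write $g-h=(g-g_0)+(g_0-h)$. The first term has norm at most $2\delta$, and the second contributes $O(\delta/\sqrt n)$. The same argument applies after $\psi$.

**Lemma 5.1.** For an $s$-family and $n\le m\le2n$, with probability $1-O(n^{-9})$,
$$
|(\mathbb P_m-\mathbb P)h_f|\lesssim s(\|f\|_2+s)\qquad\text{for all }f. \tag{5.1}
$$
Suppose $\mathcal F$ itself is also an $s$-family. Then with probability $1-O(n^{-8})$ we have $\|f\|_m+s\asymp\|f\|_2+s$ for all $f$, and for all $\rho>0$,
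$$
\mathbb E_\xi\sup\{|\mathbb P_m\xi\,\alpha h_f|:\ \alpha\in[0,1],\ \alpha\|f\|_m\le\rho\}\lesssim s(\rho+s). \tag{5.2}
$$

*Proof.* Apply (C1) with $x=10\log n$ to $\{\|f\|_2\le2^js\}$, for each of the $O(\log n)$ relevant values of $j$. This gives (5.1). Applying (5.1) to $f^2$ gives the comparison of norms.

Applying it to $\xi h_f$ gives $|\mathbb P_m\xi h_f|\lesssim s(\|f\|_m+s)$ for all $f$, with joint failure probability $O(n^{-9})$. By Markov's inequality, the failure probability conditional on the observations is at most $1/n$, except on an event of probability $O(n^{-8})$. Since $1/n\le s^2$, (5.2) follows. ∎

For a bounded $f$ independent of the sample, $\mathbb E\|f\|_n^4\le\|f\|_2^4+\|f\|_\infty^2\|f\|_2^2/n$. Hence
$$
[\![\,\|f\|_n]\!]_4\lesssim\|f\|_2+n^{-1/2}. \tag{5.3}
$$
Put $\Delta=\beta_0-\tilde\beta$, $\eta_\mu=|\Delta|+\|\tilde\mu-\mu_0\|_n$ and $\eta_\pi=\|\tilde\pi-\pi_0\|_n$.

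**Lemma 5.2.** We have $[\![\eta_h]\!]_4\lesssim\delta_h$ for $h\in\{\mu,\pi\}$. The same holds with population norms, and for the pilots of Section 4.

*Proof.* Fix $k$ attaining $\delta_\mu$, and let $f=(\beta-\beta_0)T+g-\mu_0$ with $g\in\mathcal G_k$. Since
$$
\|f\|_2^2=(\beta-\beta_0)^2\,\mathbb Eu^2+\|(\beta-\beta_0)\pi_0+g-\mu_0\|_2^2,
$$
we have $\|f\|_2\asymp|\beta-\beta_0|+\|g-\mu_0\|_2$. So these $f$ form an $s_k$-family.

The excess loss $f^2-2\varepsilon f$ has mean $\|f\|_2^2$. By (5.1), the minimizer $\hat f$ satisfies
$$
\|\hat f\|_2^2\le\|f\|_2^2+Cs_k(\|\hat f\|_2+\|f\|_2+s_k)\qquad\text{for every }f.
$$
Hence $\|\hat f\|_2\lesssim\delta_\mu$. The same argument on $\mathcal D_4$, applied to the $s_0$-family of $K$ fits, shows that the selected fit also has error $O(\delta_\mu)$. The failure probability is $O(n^{-9})$ and all errors are bounded. This gives the population claim, and (5.3) gives the empirical one.

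The other least-squares pilots are treated in the same way. For $\tilde r$, the excess loss at $f=g-r_0$ is $f^2+2r_0f-2\psi(f)$, which again has mean $\|f\|_2^2$. ∎

### 5.2 The tolerances

**Lemma 5.3.** Condition on the pilot folds. Let $V,V^0$ be functions of an observation, bounded by $M=6\mathsf c^2$, with $\mathbb E[V\mid X]=\mathbb E[V^0\mid X]$. With probability $1-O(n^{-6})$,
$$
\Big|\frac1n\sum_{i=1}^n\{V_{n+i}f(X_{n+i})-V_i^0f(X_i)\}\Big|\le\tau(f)\qquad\text{for all }f .
$$

*Proof.* Generate the data by drawing i.i.d. pairs $(O_i^a,O_i^b)$. A fair coin sends one member of each pair to $\mathcal D_1$ and the other to $\mathcal D_2$. Condition on all $X_i^a,X_i^b$, which fixes the sets $\mathcal F_{kl}(\rho)$ and the function $\tau$.

The average equals
$$
\frac1n\sum_i\zeta_i^af(X_i^a)+\frac1n\sum_i\zeta_i^bf(X_i^b),
$$
where $\zeta_i^a$ is $V(O_i^a)$ or $-V^0(O_i^a)$ according to the coin, and likewise for $b$. The $\zeta_i^a$ are independent, centered and bounded by $M$.

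The supremum of $|\frac1n\sum_i\zeta_i^af(X_i^a)|$ over $\mathcal F_{kl}(\rho)$ is convex and $\rho\sqrt{2/n}$-Lipschitz in $\zeta^a$. We can couple $\zeta_i^a/M=\mathbb E[\xi_i\mid\zeta_i^a]$, so by Jensen's inequality its mean is at most $M\hat R_{kl}(\rho)$. By (C2), it is at most $M\hat R_{kl}(\rho)+12M\rho s_0$ with probability at least $1-n^{-9}$. The same holds for $b$. Take a union bound over the $O(n^3)$ triples $(k,l,\rho)$, and note that $24M=144\mathsf c^2$. ∎

**Lemma 5.4.** Write $\|\cdot\|_*=\|\cdot\|_{2n}$.

- **(T1)** Under Condition 2.2, with probability $1-O(n^{-6})$, we have $\tau(g-\tilde h)\lesssim s_k(\|g-\tilde h\|_*+s_k)$ for all $k$, all $g\in\mathcal G_k$ and both pilots $\tilde h$.
- **(T2)** Under Condition 2.3, we have $\tau(f)\lesssim(s_k+s_l)\|f\|_*+1/n$ for all $f\in\mathcal G_k-\mathcal G_l$ and $0\le k,l\le K$. For $k=l=0$ no condition is needed.

*Proof.* In (2.2), use the smallest $\rho\in\Lambda$ with $\rho\ge\|f\|_{2n}$. Then $\rho\le2\|f\|_{2n}+1/n$. Given the pilots, $\mathcal G_k-\mathcal G_0$ is a union of three shifts of $\mathcal G_k$, so (T1) follows from (5.2).

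For (T2), the class $\mathcal G_k-\mathcal G_l$ has a $2/n$-cover on the sample with log-cardinality at most $n(s_k^2+s_l^2)$. The maximal inequality gives $\hat R_{kl}(\rho)\lesssim(s_k+s_l)(\rho+2/n)+1/n$. ∎

### 5.3 Chaining across the library

Define
$$
\Gamma_\mu=\inf\Big\{\sum_{j=1}^J\tau(g_{j-1}-g_j)+\eta_\pi\|\mu_0-g_0\|_n\Big\},
$$
where the infimum is over finite chains of functions ending at $g_J=\tilde\mu$. Define $\Gamma_\pi$ symmetrically, and put
$$
\Omega=\min\{\eta_\mu\eta_\pi,\ \eta_\mu^2+\Gamma_\mu,\ \eta_\pi^2+\Gamma_\pi\}.
$$

We first discretize $\mathsf I$. By the definition of $\delta_h$, we have $a_h(s)\ge\delta_h$ for $s<\delta_h$, and $a_h(s)\le\delta_h$ for $s\ge\delta_h$. Suppose $\delta_\mu\le\delta_\pi$. Then the second integral in (1.4) equals $\delta_\mu\delta_\pi$. So $\mathsf I$ equals the first integral, and $\mathsf I\ge\delta_\mu^2$.

Let $\sigma_j=2^{-j}\delta_\pi$ and $A_j=\delta_\mu\wedge a_\mu(\sigma_j)$. Let $J$ be the first index with $\sigma_J<\delta_\mu$. Then $1\le J\lesssim\log n$, and $A_j$ is nondecreasing in $j$. Also $A_j=a_\mu(\sigma_j)$ for $j<J$, and $A_J=\delta_\mu\le2\sigma_J$. Comparing the monotone integrand with its values at the dyadic points gives
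$$
\tfrac12\mathsf I\le\sum_{j=0}^J\sigma_jA_j\le2\mathsf I. \tag{5.4}
$$

**Lemma 5.5.** Suppose that $\mathbb E\|f\|_*^2\lesssim\|f\|_2^2$ whenever $f$ is fixed given the pilots. Then (T1) implies $[\![\Omega]\!]_2\lesssim\mathsf P+(\delta_\mu\vee\delta_\pi)/\sqrt n$, and (T2) implies the same bound with $\mathsf I$.

*Proof.* Since $\Omega\lesssim1$, the exceptional event in (T1) is negligible.

Assume (T1) and fix $k$. If $a_{\mu,k}\ge s_k$, then $\delta_\mu\le a_{\mu,k}$, and $[\![\eta_\mu\eta_\pi]\!]_2\lesssim a_{\mu,k}\delta_\pi$. Otherwise $\delta_\mu\le s_k$. In that case use the chain $(g,\tilde\mu)$, with $g\in\mathcal G_k$ and $\|g-\mu_0\|_2\le a_{\mu,k}+1/n$. Lemma 5.2, (5.3) and Hölder's inequality give
$$
[\![\Omega]\!]_2\lesssim\delta_\mu^2+s_k(\delta_\mu+a_{\mu,k}+s_k)+(a_{\mu,k}+n^{-1/2})\delta_\pi\lesssim s_k^2+a_{\mu,k}\delta_\pi+\delta_\pi/\sqrt n .
$$
The symmetric bound holds too. Minimizing over $k$ proves the first claim.

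Assume (T2) and, by symmetry, $\delta_\mu\le\delta_\pi$. For $j<J$, choose $g_j$ from a class with $s_k\le\sigma_j$ such that $\|g_j-\mu_0\|_2\le A_j+1/n$. Put $g_J=\tilde\mu$, and note that $s_0\le2\sigma_J$. By (T2) and Lemma 5.2,
$$
[\![\tau(g_{j-1}-g_j)]\!]_2\lesssim\sigma_jA_j+1/n\qquad(1\le j\le J).
$$
Also $[\![\eta_\pi\|\mu_0-g_0\|_n]\!]_2\lesssim\sigma_0(A_0+n^{-1/2})$. Sum these bounds, and use (5.4) together with $J/n\lesssim\delta_\mu^2\le\mathsf I$. ∎

### 5.4 Proof of Theorem 2.5

Let $m_0=\mu_0+\Delta\pi_0=\mathbb E[Y-\tilde\beta T\mid X]$, with $\tilde\beta$ held fixed. Let $\mathcal E$ be the event on which Lemma 5.3 holds for both $(V,V^0)=(Y-\tilde\beta T,m_0)$ and $(V,V^0)=(T,\pi_0)$. Then $\mathbb P(\mathcal E^c)=O(n^{-6})$. Put
$$
B=\{b\in\mathbb R^n:|\langle b,f\rangle_n|\le\tau(f)\text{ for all }f\}.
$$
On $\mathcal E$, the triangle inequality gives
$$
m_0+B\subseteq\mathcal C(Y-\tilde\beta T)\subseteq m_0+3B,\qquad \pi_0+B\subseteq\mathcal C(T)\subseteq\pi_0+3B,
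$$
so Lemma 2.4 applies. Define $e=\pi_0-\hat p$ and
$$
d=(\mu_0-\tilde\mu)+\Delta\tilde\pi+(\tilde\mu-\hat m)=(m_0-\hat m)+\Delta(\tilde\pi-\pi_0). \tag{5.5}
$$
On $\mathcal E$ we have $\|e\|_n\le\eta_\pi$ and $\|d\|_n\lesssim\eta_\mu$. Direct expansion gives
$$
\langle Y-\tilde\beta T-\hat m,T-\hat p\rangle_n=\Delta\hat D+\langle\varepsilon,u\rangle_n+\langle\varepsilon,e\rangle_n+\langle d,u\rangle_n+\langle d,e\rangle_n . \tag{5.6}
$$

**The bias.** Work on $\mathcal E$. Cauchy–Schwarz gives $|\langle d,e\rangle_n|\lesssim\eta_\mu\eta_\pi$.

Next use the first form of $d$ in (5.5). Since $e\in3B$, telescoping along any chain gives $|\langle\mu_0-\tilde\mu,e\rangle_n|\le3\Gamma_\mu$. By (T2) with $k=l=0$, we have $|\Delta\langle\tilde\pi,e\rangle_n|\lesssim|\Delta|s_0\le\eta_\mu^2+s_0^2$. Lemma 2.4 gives $|\langle\tilde\mu-\hat m,e\rangle_n|\lesssim\eta_\mu^2$.

Now use the second form of $d$, and write $e=(\pi_0-\tilde\pi)+(\tilde\pi-\hat p)$. Since $m_0-\hat m\in3B$, telescoping gives $|\langle m_0-\hat m,\pi_0-\tilde\pi\rangle_n|\lesssim\Gamma_\pi$. Lemma 2.4 gives $|\langle m_0-\hat m,\tilde\pi-\hat p\rangle_n|\le\eta_\pi^2$. Finally, $|\Delta\langle\tilde\pi-\pi_0,e\rangle_n|\lesssim\eta_\pi^2$.

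The three bounds together give
$$
|\langle d,e\rangle_n|\lesssim\Omega+s_0^2\qquad\text{on }\mathcal E. \tag{5.7}
$$

**The noise terms.** The event $\mathcal E$ and the vectors $d,e$ depend on $\mathcal D_1$ only through its covariates. Condition on these covariates and on the other folds. The pairs $(\varepsilon_i,u_i)$ are then independent and centered. Hence
$$
[\![\,1_{\mathcal E}(|\langle\varepsilon,e\rangle_n|+|\langle d,u\rangle_n|)]\!]_2\lesssim(\delta_\mu\vee\delta_\pi)/\sqrt n. \tag{5.8}
$$

**The denominator.** We have
$$
\hat D=\|u\|_n^2+\langle u,e+\pi_0-\tilde\pi\rangle_n+\langle\pi_0-\tilde\pi,e\rangle_n .
$$
On $\mathcal E$, the last term lies in $[0,\eta_\pi^2]$ by Lemma 2.4. Hoeffding's inequality, applied conditionally to the middle term, therefore gives
$$
\mathbb P\big(\mathcal E,\ \hat D<(2\mathsf c)^{-1}\big)\lesssim e^{-n/C},\qquad[\![\,1_{\mathcal E}(\hat D-\mathbb Eu^2)]\!]_4\lesssim n^{-1/2}+\delta_\pi\lesssim\delta_\pi. \tag{5.9}
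$$
Also $[\![\langle\varepsilon,u\rangle_n]\!]_4\lesssim n^{-1/2}$ and $\mathbb P(|\hat\varphi|>\mathsf c)\lesssim e^{-n/C}$.

**Conclusion.** Consider the event on which $\mathcal E$ holds, $\hat D\ge(2\mathsf c)^{-1}$ and $|\hat\varphi|\le\mathsf c$. There, clipping cannot increase the distance to $\theta_0+\hat\varphi$. So (5.6) yields
$$
|\hat\theta-\theta_0-\hat\varphi|\lesssim|\langle\varepsilon,u\rangle_n|\,|\hat D-\mathbb Eu^2|+|\langle\varepsilon,e\rangle_n|+|\langle d,u\rangle_n|+|\langle d,e\rangle_n| .
$$
The complementary event has probability $O(n^{-6})$, and the left side is bounded. Combine (5.7)–(5.9), Lemma 5.5 and $s_0^2\le\mathsf R$. This proves the theorem. Corollary 2.6 follows from $[\![\hat\varphi]\!]_2\lesssim n^{-1/2}$. ∎

### 5.5 Proof of Theorem 2.7

**A multiscale testing problem.** Fix a small $c_0\le1/(100\mathsf c)$. Consider scales $\sigma_j=2^{-j}\sigma_0$ for $0\le j\le J$, with $\sigma_0\le2\mathsf c$ and $\sigma_J\ge s_0/2$. Let $0\le\alpha_j,b_j\le\lambda_j:=2c_0\sigma_j$, so that $\sum_j\lambda_j\le1/4$. Put $M_j=\lfloor\exp(n\sigma_j^2/4)\rfloor$.

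Distinct binary digits of $X$ give independent Rademacher functions $\phi_{j,i}$ for $i\le M_j$. For $I\in\prod_j\{1,\dots,M_j\}$, define
$$
\pi_I=\sum_j\alpha_j\phi_{j,I_j},\qquad\mu_I=\sum_jb_j\phi_{j,I_j},\qquad\beta_1=-\sum_j\alpha_jb_j .
$$
Let $T,Y\in\{\pm1\}$. Under $\mathbb P_I$, set $\mathbb E[T\mid X]=\pi_I$ and $\mathbb E[Y\mid X,T]=\beta_1T+\mu_I$. Under $\mathbb P_0$, both conditional means vanish. All these laws satisfy Condition 2.1.

The likelihood ratio is
$$
L_I=1+t\pi_I+y(\mu_I+\beta_1\pi_I)+ty\sum_{j<l}(\alpha_jb_l+\alpha_lb_j)\phi_{j,I_j}\phi_{l,I_l}.
$$
With $S=\{j:I_j=I_j'\}$, orthogonality gives
$$
\mathbb E_0L_IL_{I'}=1+\sum_{j\in S}\{\alpha_j^2+(b_j+\beta_1\alpha_j)^2\}+\sum_{j<l;\ j,l\in S}(\alpha_jb_l+\alpha_lb_j)^2\le1+3\sum_{j\in S}\lambda_j^2 .
$$
For $6n$ observations and uniform $I$, the $\chi^2$ divergence of the mixture from the null therefore satisfies
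$$
1+\chi^2\le\prod_j\Big(1+\frac{e^{72nc_0^2\sigma_j^2}}{M_j}\Big)\le\exp\Big(2\sum_je^{-n\sigma_j^2/8}\Big)\le\frac54 .
$$
The last step holds for large $n$ because $n\sigma_{J-i}^2\ge4^{i-1}\log n$. By Le Cam's method, every estimator has risk $\gtrsim|\beta_1|$ under one of these laws.

Testing $\mathbb P_0$ against the law with $\mu_0=\pi_0=0$ and $\beta_0=\beta_2:=c_0/\sqrt n$ gives the term $n^{-1/2}$.

It remains to choose the coefficients and the library. The testing problem allows the two coefficient sequences to be exchanged, so assume $\delta_\mu\le\delta_\pi$ and put $\sigma_0=\delta_\pi$. Every class will contain $0$ and satisfy
$$
\sup_{g\in\mathcal G_k}\|g\|_\infty\le4c_0s_k,\qquad\mathbb E\sup_{g\in\mathcal G_k}|\mathbb P_n\xi g|\le8c_0s_k^2,\qquad\inf_{g\in\mathcal G_k}\|g-h_I\|_\infty\le2c_0a_{h,k}. \tag{5.10}
$$
These bounds imply Condition 2.2.

In both constructions, $\alpha_j=c_0\sigma_j$, and $\mathcal G_k$ contains all $\pi_I$ when $s_k\ge\delta_\pi$. When $s_k<\delta_\pi$, we have $a_{\pi,k}\ge\delta_\pi$, so $0$ approximates $\pi_I$ as required.

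**The pair rate.** Take $J=0$ and $b_0=c_0\mathsf P/\delta_\pi$. This is admissible because $\mathsf P\le\delta_\mu\delta_\pi+\delta_\mu^2\le2\delta_\pi^2$. Include all $\mu_I$ in $\mathcal G_k$ when $s_k^2\ge\mathsf P/2$. For the other classes, (1.3) gives $a_{\mu,k}\ge\mathsf P/(2\delta_\pi)$, so $b_0\le2c_0a_{\mu,k}$.

The amplitude $v$ of any included family satisfies $v\le2c_0s_k$ and $v\delta_\pi\le2c_0s_k^2$. Moreover,
$$
\mathbb E\max_i|\mathbb P_n\xi\phi_{0,i}|\le\sqrt{2\log(2M_0)/n}\le\delta_\pi .
$$
Thus (5.10) holds, and $|\beta_1|=c_0^2\mathsf P$.

**The area rate.** Take $\sigma_j$, $A_j$ and $J$ from Section 5.3. Put $b_j=c_0(A_j-A_{j-1})$, with $A_{-1}=0$. This is admissible because $A_j\le\delta_\mu\le2\sigma_j$.

For class $k$, let $j$ be the first index in $\{0,\dots,J\}$ with $\sigma_j\le s_k$, and let $j=J+1$ if there is none. Include in $\mathcal G_k$ all tails $\sum_{i\ge j}b_i\phi_{i,I_i}$. If $j=0$, these are the functions $\mu_I$. If $j\ge1$, then $s_k<\sigma_{j-1}$, and the approximation error is at most
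$$
\sum_{i<j}b_i=c_0A_{j-1}\le c_0a_{\mu,k}.
$$
All members are bounded by $4c_0s_k$, and
$$
|\mathcal G_k|\le3\prod_{i\ge j}M_i\le3e^{ns_k^2/3}.
$$
This gives Condition 2.3 and, by the maximal inequality, (5.10). Summation by parts and (5.4) give
$$
|\beta_1|=c_0^2\sum_j\sigma_j(A_j-A_{j-1})\ge\frac{c_0^2}2\sum_j\sigma_jA_j\ge\frac{c_0^2}4\,\mathsf I .\qquad∎
$$

### 5.6 Proofs of Theorems 4.2 and 4.3

**Step 1: the estimated radii.** Define $\omega_k$ and $s_k^*$ like $\hat\omega_k$ and $\hat s_k$, but with the population norm and full expectation. Since $\mathcal S_k$ is star-shaped, $\omega_k(\delta)/\delta$ and $\hat\omega_k(\delta)/\delta$ are nonincreasing. Hence $\mathcal S_k$ and its image under $\psi$ are $s_k^*$-families. Also $\omega_k(s_k^*)=(s_k^*)^2$ if $s_k^*>s_0$. We claim that with probability $1-O(n^{-8})$,
$$
s_k^*\lesssim\hat s_k\lesssim s_k. \tag{5.11}
$$

The upper bound follows from (5.2). The lower bound is trivial unless $s_k^*$ exceeds a large constant multiple of $s_0$, so assume that it does. Apply (C3) to the functions $f\pm\psi(f)$ with $f\in\mathcal S_k$ and $\|f\|_2\le s_k^*$. It shows that their empirical Rademacher average is at least $(s_k^*)^2/2$ with probability at least $1-n^{-9}$. By Lemma 5.1, all these $f$ have $\|f\|_n\le Cs_k^*$, where $C\ge1$. Hence $\hat\omega_k(Cs_k^*)\ge(s_k^*)^2/2$. It follows that $\hat\omega_k(\rho)>\rho^2$ for $\rho<s_k^*/(2C)$, which proves (5.11).

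**Step 2: the tolerances.** Fix $t$ and use the points $Z_1,\dots,Z_t$. We show that with probability $1-O(n^{-6})$, for all $f$,
$$
|\mathbb P_t'[Yf]-\langle\mu_0,f\rangle_t|\le\tau_t(f),\qquad|\mathbb P_t'\psi(f)-\langle r_0,f\rangle_t|\le\tau_t(f). \tag{5.12}
$$

Consider first (4.1). In each difference, the two averages have the same expectation. Apply Lemma 5.1, with $s=s_k^*$, to the shifts of $\mathcal G_k$ by the pilots. Both differences are then $O(s_k^*(\|f\|_t+s_k^*))$. By (5.11), this gives (5.12) for large $\kappa$. The upper bound in (5.11) gives (T1) with $\|\cdot\|_*=\|\cdot\|_t$.

Now consider (4.2). For each $w$, apply Lemma 5.3 to the sections, with the two choices
$$
(V,V^0)=\big(Y1_{T=w},\ \mu_0(Z)1_{T=w}\big),\qquad(V,V^0)=\big(2w-1,\ r_0(Z)1_{T=w}\big).
$$
Summing over $w$ gives (5.12). The proof of Lemma 5.4 gives (T2), where $\|f\|_*$ is the sum of the empirical norms of the two sections on the $2t$ covariates. Overlap implies $\mathbb E\|f\|_*^2\lesssim\|f\|_2^2$.

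**Step 3: the bias at time $t$.** Let $m^{(t)},r^{(t)}\in\mathbb R^t$ be the two projections for the points $Z_1,\dots,Z_t$. Put
$$
\bar U_t=\langle m^{(t)}-\mu_0,\ r^{(t)}-r_0\rangle_t .
$$
Under (5.12), Lemma 2.4 applies with
$$
B=\{b\in[-\mathsf c,\mathsf c]^t:|\langle b,f\rangle_t|\le\tau_t(f)\text{ for all }f\}.
$$
The argument for (5.7), with $\Delta=0$, gives $|\bar U_t|\lesssim\Omega$, where $\Omega$ is now computed on these $t$ points. The projections are always bounded. So Lemmas 5.2 and 5.5 give
$$
[\![\bar U_t]\!]_2\lesssim\mathsf R+\frac{\delta_\mu\vee\delta_r}{\sqrt n},\qquad\mathbb E\|m^{(t)}-\mu_0\|_t^2\lesssim\delta_\mu^2,\qquad\mathbb E\|r^{(t)}-r_0\|_t^2\lesssim\delta_r^2. \tag{5.13}
$$

**Step 4: two martingales.** Let $d_t=\hat\mu_t-\mu_0$, $e_t=\hat r_t-r_0$ and $U_t=d_t(Z_t)e_t(Z_t)$. Then
$$
\hat\theta_{\rm LF}-\theta_0-\hat\varphi_{\rm LF}=\frac1n\sum_t\{\psi(d_t,Z_t)-r_0(Z_t)d_t(Z_t)+e_t(Z_t)\varepsilon_t\}-\frac1n\sum_t(U_t-\bar U_t)-\frac1n\sum_t\bar U_t .
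$$
The projections are equivariant under permutations of the points. By exchangeability and (5.13),
$$
\mathbb E\|d_t\|_2^2=\mathbb E\,d_t(Z_t)^2\lesssim\delta_\mu^2,\qquad\mathbb E\|e_t\|_2^2=\mathbb E\,e_t(Z_t)^2\lesssim\delta_r^2 .
$$
The functions $d_t,e_t$ depend only on the auxiliary samples and $Z_1,\dots,Z_{t-1}$. So the first sum is a martingale. After division by $n$, its $L_2$ norm is $O((\delta_\mu\vee\delta_r)/\sqrt n)$.

Let $\mathcal H_t$ be generated by the auxiliary samples, the multiset $\{Z_1,\dots,Z_t\}$, and $Z_{t+1},\dots,Z_{2n}$. These $\sigma$-fields decrease in $t$. The variable $U_t$ is $\mathcal H_{t-1}$-measurable, and exchangeability gives $\mathbb E[U_t\mid\mathcal H_t]=\bar U_t$. Hence the variables $U_t-\bar U_t$ are orthogonal. Since $e_t$ is bounded, each has second moment $O(\delta_\mu^2)$. The second average therefore has $L_2$ norm $O(\delta_\mu/\sqrt n)$.

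The third average is bounded by (5.13). This proves both upper bounds.

**Step 5: the ATE lower bounds.** In Section 5.5, recode the treatment as $w=(T+1)/2$. The regression becomes $\beta(2w-1)+\mu(x)$, and the ATE is $2\beta$. The representer is
$$
r[\pi]=\frac{2(2w-1)}{1+(2w-1)\pi(x)},
$$
which is bounded by $8/3$. Replace $\mathcal G_k$ by
$$
\{\beta(2w-1)+g:\ \beta\in\{0,\beta_1,\beta_2\},\ g\in\mathcal G_k\}\ \cup\ \{r[g]:g\in\mathcal G_k\}.
$$
Each member is one of four fixed functions plus a remainder. The sections of the remainder are Lipschitz functions of $g$ that vanish at $g=0$.

By (5.10) and contraction, the remainders are $O(c_0s_k)$ in sup norm. Their Rademacher averages, with or without $\psi$, are $O(c_0s_k^2)$. In a difference of norm at most $\delta$, where $\delta\ge s_k$, the fixed part thus has norm $O(\delta)$. It contributes $O(\delta/\sqrt n)=o(s_k\delta)$ to the Rademacher average.

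The approximation errors are $O(c_0a_{h,k})$, and the cardinalities grow by a factor of at most four. For small $c_0$ and large $n$, the new library therefore has the required budgets, and the same testing bounds apply. ∎
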